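\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\n}{{\vec n}}
\newcommand{\m}{{\vec m}}
\newcommand{\e}{\vec e}
\newcommand{\vt}{{\vec t}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\sa}{\mathsf a}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{definition}{Definition}

\begin{document}
\title[Limits of the recurrence coefficients for MOP]{Differential Equations in the Whole Multiple Nevai Class and Rakhmanov's Theorem for Angelesco Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

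\begin{abstract}
Aptekarev and Kozhan derived partial differential equations for the ray limits of the nearest-neighbor recurrence coefficients of multiple orthogonal polynomials. They assumed that the limits are piecewise smooth and are approached at the rate $o(1/|\n|)$. We remove both assumptions. For every system from the multiple Nevai class the equations hold as conservation laws, at each point of differentiability, and classically on an open dense set.

We also prove that every Angelesco system with almost everywhere positive densities belongs to this class, for any number of intervals, which may touch. None of these systems satisfies the rate assumption.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Orthogonal polynomials and the Nevai class}
Let $\mu$ be a positive measure on $\R$ with compact infinite support. Its orthonormal polynomials obey
\begin{equation}\label{3term}
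xp_k=\sa_{k+1}p_{k+1}+\mathsf b_kp_k+\sa_kp_{k-1},\qquad \sa_k>0,
\end{equation}
and $\mu$ is in the \emph{Nevai class} when $\sa_k$ and $\mathsf b_k$ converge. By Rakhmanov's theorem \cite{Ra}, this happens if $\supp\mu$ is an interval on which the density $\mu'$ of the absolutely continuous part is positive a.e. Denisov \cite{De} showed that isolated masses outside the interval may be added. A general reference is \cite{Si}.

\subsection{Multiple orthogonal polynomials and their recurrence relations}
Let $\mu_1,\dots,\mu_d$, $d\ge2$, be positive measures on $\R$, and write $|\vec v|=v_1+\dots+v_d$. The system is \emph{perfect} if for each $\n\in\Z_+^d$ the monic polynomial $P_\n$ of least degree with
\[
\int x^kP_\n(x)\,d\mu_i(x)=0,\qquad 0\le k<n_i,\quad 1\le i\le d,
\]
has degree $|\n|$. In that case the nearest-neighbor recurrence relations (NNRR)
\begin{equation}\label{NNRR}
zP_\n=P_{\n+\e_j}+b_{\n,j}P_\n+\sum_{i=1}^da_{\n,i}P_{\n-\e_i},\qquad 1\le j\le d,
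\end{equation}
hold, with $a_{\n,i}=0$ when $n_i=0$. Their coefficients satisfy compatibility conditions \cite{VA1}, of which we need two. For $i\ne j$,
\begin{gather}
b_{\n+\e_j,i}-b_{\n,i}=b_{\n+\e_i,j}-b_{\n,j},\label{CC1}\\
a_{\n+\e_i,j}\,(b_{\n-\e_j,i}-b_{\n-\e_j,j})=a_{\n,j}\,(b_{\n,i}-b_{\n,j})\qquad(n_j\ge1).\label{CC3}
\end{gather}

\subsection{Limits of the recurrence coefficients}
Put $T=\{\vt\in[0,1]^d:|\vt|=1\}$ and $\cC=(0,\infty)^d$.

\begin{definition}[\cite{AK}]
A perfect system is in the multiple Nevai class if for each $\vt\in T$ and each $j$ there are finite limits
\[
A_j(\vt)=\lim a_{\n,j},\qquad B_j(\vt)=\lim b_{\n,j}\qquad\text{as }\ |\n|\to\infty,\quad \n/|\n|\to\vt .
\]
\end{definition}

We extend $A_j,B_j$ to $[0,\infty)^d\setminus\{0\}$ as homogeneous functions of degree zero, and set $\partial_j=\partial/\partial t_j$ and $S=A_1+\dots+A_d$. On $T$, the operator $\partial_j$ is the derivative along $\e_j-\vt$, written $(\vec\delta_j-\vec s)\cdot\nabla$ in \cite{AK}. In this notation the main theorem of that paper reads as follows.

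\begin{theorem}[\cite{AK}]\label{thm:AK}
Let a system from the multiple Nevai class satisfy two conditions:
\begin{itemize}
\item[(i)] $A_j$ and $B_j$ are piecewise continuously differentiable;
\item[(ii)] the multilinear interpolants of the coefficients with $|\n|=m$ converge to $A_j,B_j$ uniformly at the rate $o(1/m)$.
\end{itemize}
Then, inside the pieces and for all $i\neq j$,
\begin{align}
\partial_jB_i&=\partial_iB_j,\label{P1}\\
B_j\,\partial_iB_j-B_i\,\partial_jB_i&=(\partial_j-\partial_i)S,\label{P2}\\
A_j\,\partial_j(B_i-B_j)&=(B_i-B_j)\,\partial_iA_j.\label{P3}
\end{align}
\end{theorem}

The principal examples are \emph{Angelesco systems}, whose measures live on non-overlapping intervals. Gonchar and Rakhmanov \cite{GR} found their zero distribution when $\mu_i'>0$ a.e. Aptekarev, Denisov and Yattselev proved that the NNRR coefficients converge for analytic weights, first for $\vt\in\cC$ \cite{ADY1} and then, when $d=2$, for all $\vt\in T$ \cite{ADY2}. In \cite{ADY3} they obtained strong asymptotics for $\vt\in\cC$ under a uniform Szeg\H o condition. The underlying theory of varying Szeg\H o weights is developed further in \cite{DY}. Whether positivity of the densities alone gives the multiple Nevai class was posed as an open problem in \cite{AK}.

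As for the equations, Yattselev \cite[Theorem 1.11 and the discussion before it]{Ya} observed that the known error estimates do not give (ii). He proved the equations directly for Angelesco systems of two analytic weights. We know of no earlier unconditional result for $d\ge3$, or for general systems.

The paper is arranged as follows. Section~\ref{s:PDE} proves the equations without (i) and (ii) (Theorem~\ref{thm:main}), and shows that (ii) essentially forces the $B_j$ to be constant. Section~\ref{s:Ang} states Rakhmanov's theorem for Angelesco systems (Theorem~\ref{thm:Ang}) and shows that Denisov's extension fails. Section~\ref{s:var} treats orthogonal polynomials with varying weights, and Section~\ref{s:proof} uses them to prove Theorem~\ref{thm:Ang}.

\section{Differential equations in the multiple Nevai class}\label{s:PDE}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
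For every system from the multiple Nevai class, the functions $A_j,B_j$ are continuous on $T$ and have the following properties.

\textbf{1)} For $i\ne j$, the conservation laws
\begin{equation}\label{weak1}
\partial_jB_i=\partial_iB_j,\qquad \partial_j\big(S+\tfrac12B_i^2\big)=\partial_i\big(S+\tfrac12B_j^2\big)
\end{equation}
hold in the sense of distributions in $\cC$, and
\begin{equation}\label{weak2}
\partial_j\log|B_i-B_j|=\partial_i\log|A_j|
\end{equation}
holds in the sense of distributions in the open subset of $\cC$ where $A_j(B_i-B_j)\neq0$.

\textbf{2)} Equations \eqref{P1}--\eqref{P3} hold at every point of $\cC$ at which all $A_l,B_l$ are differentiable.

\textbf{3)} There is an open dense set $\Omega\subset\cC$ on which all the functions
\[
B_j\qquad\text{and}\qquad\sum_{l:\,B_l=B_j}A_l
\]
are real analytic, and on which \eqref{P1}--\eqref{P3} hold classically.
\end{theorem}

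\noindent\textbf{Remarks.} \textbf{1)} In particular, $A_j$ is analytic on $\Omega$ wherever $B_j$ differs from the other $B_i$. If $B_i=B_j$ at a point of $\Omega$, then $B_i\equiv B_j$ near it, and the right-hand side of \eqref{P3} is read as zero. Every other derivative in \eqref{P1}--\eqref{P3} exists and is continuous on $\Omega$.

\noindent\textbf{2)} Part 2) contains Theorem~\ref{thm:AK}. For $d=2$ the equations reduce to the ordinary differential equations of \cite[Theorem 4, part 1)]{AK}, which therefore need neither (i) nor (ii).

\noindent\textbf{3)} We do not prove that $\cC\setminus\Omega$ always has measure zero, nor that the individual $A_l$ are smooth where their $B_l$ coincide. For Angelesco systems both points are settled by Theorem~\ref{thm:Ang}.

\subsection{A generating function}

\begin{lemma}\label{lm:unif}
The functions $A_j,B_j$ are continuous on $T$. Moreover, $a_{\n,j}-A_j(\n)\to0$ and $b_{\n,j}-B_j(\n)\to0$ uniformly as $|\n|\to\infty$.
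\end{lemma}
\begin{proof}
Let $\vt_k\to\vt$ in $T$. Choose $\n_k$ with $|\n_k|>k$ such that $\n_k/|\n_k|$ is within $1/k$ of $\vt_k$ and $a_{\n_k,j}$ is within $1/k$ of $A_j(\vt_k)$. Then $a_{\n_k,j}\to A_j(\vt)$, so $A_j$ is continuous. Any sequence with $|\n|\to\infty$ has a subsequence on which $\n/|\n|$ converges, and on it $a_{\n,j}$ and $A_j(\n)$ have the same limit. The proof for $B_j$ is identical.
\end{proof}

To arbitrary $\vt\in\cC$ and $(A,B)\in\R^{2d}$ we attach the rational functions
\begin{equation}\label{Rw}
R(\chi)=\chi+\sum_{i=1}^d\frac{A_i}{\chi-B_i},\qquad w(\chi)=\sum_{i=1}^d\frac{t_i}{\chi-B_i}.
\end{equation}
Let $\chi(z)=z+O(1/z)$ be the inverse of $R$ near infinity, and put
\begin{equation}\label{LF}
L_j(z)=\log\frac{\chi(z)-B_j}{z}=-\frac{B_j}z-\frac{S+\frac12B_j^2}{z^2}+O(z^{-3}),\qquad \cF(z)=\sum_{j=1}^dt_jL_j(z).
\end{equation}
When $(A,B)=(A(\vt),B(\vt))$, we write $\chi(\vt,z)$, $L_j(\vt,z)$ and $F(\vt,z)$ for these functions.

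The first claim of the next lemma is a variant of Van Assche's ratio theorem \cite{VA2}. Near infinity it requires neither interlacing nor distinct $B_j$. The link with dispersionless hierarchies that underlies the second claim is discussed in \cite{MM}.

\begin{lemma}\label{lm:F}
There is $r_0$ such that, uniformly for $|z|\ge r_0$,
\begin{equation}\label{ratio}
\frac{P_{\n+\e_j}(z)}{P_\n(z)}-\big(\chi(\n,z)-B_j(\n)\big)\to0\qquad\text{as }|\n|\to\infty .
\end{equation}
For $\vt\in\cC$ and $\n=\lfloor N\vt\rfloor$ we have $N^{-1}\log(P_\n(z)/z^{|\n|})\to F(\vt,z)$ as $N\to\infty$. The function $F$ is continuously differentiable in $\vt$, and
\begin{equation}\label{dF}
\partial_jF(\vt,z)=L_j(\vt,z).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:unif}, all NNRR coefficients are bounded in modulus by some $M\ge1$. Take $r_0=8dM$. If $|A_j|,|B_j|\le M$ and $|z|\ge r_0$, the map
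\[
(u_j)_{j=1}^d\longmapsto\Big(z-B_j-\sum_iA_i/u_i\Big)_{j=1}^d
\]
sends the polydisc $\max_j|u_j-z|\le2M$ into itself, with Lipschitz constant less than $1/2$ in the maximum norm. Its fixed point is $u_j=\chi(z)-B_j$. This point depends continuously on $(A,B)$, uniformly in $z$.

By \eqref{NNRR}, the ratios $r_{\n,j}=P_{\n+\e_j}/P_\n$ satisfy
\[
r_{\n,j}=z-b_{\n,j}-\sum_{i:\,n_i>0}a_{\n,i}/r_{\n-\e_i,i},
\]
so $|r_{\n,j}-z|\le2M$ by induction. Let $\varepsilon_m$ be the supremum of the modulus of the difference in \eqref{ratio} over $j$, $|z|\ge r_0$ and $|\n|=m$. Note that $A_i(\n)=0$ when $n_i=0$. Lemma~\ref{lm:unif} then gives $\varepsilon_m\le\varepsilon_{m-1}/2+o(1)$, which proves \eqref{ratio}.

Thus a step from $\n$ to $\n+\e_j$ changes $\log(P_\n/z^{|\n|})$ by $L_j(\n,z)+o(1)$. Join $0$ to $\lfloor N\vt\rfloor$ by a monotone lattice path at bounded distance from the ray through $\vt$. It has $\lfloor Nt_j\rfloor$ steps in the direction $\e_j$, and summing over them gives the limit $\sum t_jL_j=F$. Summing instead from $\lfloor N\vt\rfloor$ to $\lfloor N(\vt+h\e_j)\rfloor$ gives
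\[
F(\vt+h\e_j,z)-F(\vt,z)=\int_0^hL_j(\vt+u\e_j,z)\,du .
\]
Since $L_j$ is continuous, \eqref{dF} follows.
\end{proof}

So $F$ is one derivative smoother than $(A,B)$. To use this, we show that $F$ almost determines $(A,B)$.

\begin{lemma}\label{lm:finite}
For fixed $\vt\in\cC$, the germ $\cF$ at infinity determines the functions $R$ and $w$. In particular, it determines $B$ up to finitely many possibilities.
\end{lemma}
\begin{proof}
We have $\cF'(z)+|\vt|/z=w(\chi(z))\chi'(z)$. Suppose that $(\tilde R,\tilde w)$ gives the same germ. Then the algebraic germ $\psi=\tilde\chi\circ R$ at infinity satisfies
\[
\tilde R(\psi)=R,\qquad \tilde w(\psi)\,d\psi=w\,d\chi .
\]
Every branch $\psi_1$ at infinity of its analytic continuation satisfies the same identities. By the first one, $\psi_1$ tends to a pole of $\tilde R$. All these poles are simple, so $\psi_1$ is locally conformal. By the second one, the residue of $\tilde w\,d\chi$ at this pole equals the residue of $w\,d\chi$ at infinity, which is $-|\vt|<0$. The residues of $\tilde w\,d\chi$ at finite points are nonnegative. Hence the pole is infinity and $\psi_1=\psi$.

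Therefore $\psi$ is single-valued, and so rational. By symmetry its inverse is rational too. Thus $\psi$ is a M\"obius map with $\psi=\chi+O(1/\chi)$, that is, the identity. Finally, each $B_j$ is a pole of $w$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:mainproof}
Call a pair $(u,v)$ of continuous functions \emph{closed} if $\oint u\,dt_i+v\,dt_j=0$ around every rectangle in its domain with sides parallel to $\e_i$ and $\e_j$. A closed pair satisfies $\partial_ju=\partial_iv$ in the sense of distributions. By shrinking squares, the same identity holds at any point where $u$ and $v$ are differentiable. If $\partial_ju$ exists and is continuous on an open set, then $\partial_iv$ exists there and equals it.

\smallskip
\emph{Part 1).} By \eqref{dF} and \eqref{LF}, the pairs $(B_i,B_j)$ and $(S+\frac12B_i^2,\,S+\frac12B_j^2)$ are closed. This gives \eqref{weak1}.

Put $D=B_i-B_j$ and $\delta_\n=b_{\n,i}-b_{\n,j}$. Take a rectangle on which $A_jD\ne0$ and dilate it by a large factor $N$. For lattice points within bounded distance of the dilated rectangle, Lemma~\ref{lm:unif} and \eqref{CC3} give
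\[
\log|a_{\n+\e_i,j}|-\log|a_{\n,j}|=\log|\delta_\n|-\log|\delta_{\n-\e_j}| .
\]
Sum this over a lattice rectangle approximating the dilated one. Both sides telescope. Dividing by $N$ and letting $N\to\infty$, we find that $(\log|D|,\log|A_j|)$ is closed. This gives \eqref{weak2}.

\smallskip
\emph{Part 2).} Let $\vt$ be a point of differentiability. Closedness gives \eqref{P1} and \eqref{P2}, and also \eqref{P3} if $A_j(\vt)D(\vt)\neq0$. If both factors vanish, \eqref{P3} is trivial.

Suppose that $A_j(\vt)=0\ne D(\vt)$. We must show that $c:=\partial_iA_j(\vt)$ vanishes. If it does not, fix $\theta>0$ with $\theta|\partial_jA_j(\vt)|<|c|/4$, and consider the rectangle
\[
\vt+[\varepsilon,2\varepsilon]\,\e_i+[0,\theta\varepsilon]\,\e_j .
\]
For small $\varepsilon$ we have $A_jD\neq0$ on it. Also $|A_j|\ge(7/4-o(1))|c|\varepsilon$ on its far side and $|A_j|\le(5/4+o(1))|c|\varepsilon$ on its near side. Hence $\oint\log|A_j|\,dt_j$ has modulus at least $\theta\varepsilon(\log\frac75-o(1))$. But $\oint\log|D|\,dt_i=o(\varepsilon)$ by continuity, which contradicts closedness. The case $D(\vt)=0\neq A_j(\vt)$ is symmetric.

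\smallskip
\emph{Part 3).} Put $S_m=\sum_iA_iB_i^m$ and $Y=(B_1,\dots,B_d,S_0,\dots,S_{d-1})$. As $(A,B)$ runs over $\R^{2d}$, the vector $Y$ runs over a semialgebraic set $\mathcal Y$. The sequence $S_m$ obeys the linear recurrence with characteristic polynomial $\prod(x-B_i)$, so every $S_m$ is a polynomial in $Y$. Also $R=\chi+\sum_{m\ge0}S_m\chi^{-m-1}$. It follows that the coefficient of $z^{-k}$ in $L_j$ is a polynomial $H_{k,j}(Y)$. The corresponding coefficient of $\cF$ is $\cF_k(\vt,Y)=\sum_jt_jH_{k,j}(Y)$.

By Hilbert's basis theorem there is $K$ such that the equalities $\cF_k(\vt,Y)=\cF_k(\vt,Y')$ for $k\le K$ imply them for all $k$. Write $\vec\cF=(\cF_1,\dots,\cF_K)$. By Lemma~\ref{lm:finite}, the semialgebraic set
\[
\Gamma=\{(\vt,\vec\cF(\vt,Y),Y):\ \vt\in\cC,\ Y\in\mathcal Y\}
\]
has finite fibers over the variables $(\vt,\vec\cF)$.

Every semialgebraic set has a finite cylindrical decomposition into real analytic cells \cite{BCR,DM}. Decompose $\Gamma$ in this way, with the variables $Y$ last. Since the fibers are finite, each cell is the graph of a real analytic map $\Theta_\alpha$ over a locally closed analytic submanifold of the $(\vt,\vec\cF)$-space.

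Now let $Y(\vt)$ correspond to the limits $A(\vt),B(\vt)$, and put $\vec F(\vt)=\vec\cF(\vt,Y(\vt))$. The continuous map $\vt\mapsto(\vt,\vec F(\vt),Y(\vt))$ sends $\cC$ into $\Gamma$. The preimages of the cells are finitely many locally closed sets that cover $\cC$. Hence the union $\Omega_0$ of their interiors is dense. Near a point of $\Omega_0$ we have $Y=\Theta(\vt,\vec F)$, where $\Theta$ is a local analytic extension of some $\Theta_\alpha$. By \eqref{dF}, $\vec F$ is a $C^1$ solution of
\[
\partial_jF_k=H_{k,j}\big(\Theta(\vt,\vec F)\big),\qquad k\le K,\quad j\le d .
\]
On each segment from the given point this is an analytic system of ordinary differential equations, depending analytically on the direction of the segment. So $\vec F$, and with it $Y$, is real analytic on $\Omega_0$.

Obtain $\Omega$ from $\Omega_0$ by removing the boundaries of the zero sets of all $A_j$ and $B_i-B_j$. These boundaries are closed and nowhere dense. Near a point of $\Omega$, each of these functions vanishes identically or nowhere. The sums $\sum_{l:B_l=B_j}A_l$ are recovered from $Y$ by inverting a Vandermonde matrix, so they are analytic. Equations \eqref{P1} and \eqref{P2} follow from \eqref{weak1}. Equation \eqref{P3} is trivial where $A_j\equiv0$ or $D\equiv0$. Elsewhere $\log|D|$ is analytic, so closedness shows that $\partial_i\log|A_j|$ exists and equals $\partial_j\log|D|$. \qed

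\subsection{The rate of convergence}
The next statement shows that condition (ii) had to be removed, because it could not have been verified in the cases of interest.

\begin{proposition}\label{pr:rate}
Consider a system from the multiple Nevai class whose $B_j$ are absolutely continuous on segments in $\cC$. Suppose that
\begin{equation}\label{rate}
b_{\n,j}=B_j(\n)+o(1/|\n|),\qquad 1\le j\le d,
\end{equation}
uniformly for $\n/|\n|$ in compact subsets of $\cC$. Then all $B_j$ are constant. If $B_i\ne B_j$, then $A_j\equiv0$.
\end{proposition}
\begin{proof}
Let $\varphi$ be absolutely continuous, and let $Nx,Nx'$ be integers. The Euler--Maclaurin formula and the Riemann--Lebesgue lemma give
\[
\sum_{Nx\le k<Nx'}\varphi(k/N)=N\int_x^{x'}\varphi(u)\,du-\tfrac12\big(\varphi(x')-\varphi(x)\big)+o(1).
\]
Take a rectangle in $\cC$ with rational vertices and sides parallel to $\e_i,\e_j$, and dilate it by a large common denominator $N$. By \eqref{CC1}, the oriented sum of the coefficients $b$ around it is zero. Replacing them by $B_i,B_j$ costs $o(1)$, by \eqref{rate}. The terms of order $N$ cancel because $(B_i,B_j)$ is closed. The terms of order one add up to half the mixed difference of $D=B_i-B_j$, which must therefore vanish. By continuity,
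\[
D(\vt+x\e_i+y\e_j)-D(\vt+x\e_i)=D(\vt+y\e_j)-D(\vt),\qquad \vt\in\cC,\quad x,y>0 .
\]
As $x\to\infty$, the left-hand side tends to $D(\e_i)-D(\e_i)=0$. Letting $y\to\infty$ next, we get $D(\vt)=D(\e_j)$. So all differences $B_i-B_j$ are constant.

By \eqref{dF}, $G=\sum t_lB_l$ satisfies $\partial_jG=B_j$. Since $G$ equals $|\vt|B_1$ plus a linear function, this gives $\partial_jB_1=0$ for all $j$. Finally, suppose that $B_i\ne B_j$ and $A_j(\vt)\neq0$ for some $\vt\in\cC$. By \eqref{weak2}, $A_j$ is constant on the ray $\vt+x\e_i$, $x\ge0$. This contradicts $A_j(\e_i)=0$.
\end{proof}

\section{Angelesco systems: Rakhmanov's theorem}\label{s:Ang}

\subsection{The main theorem: Angelesco systems}
Assume that
\begin{equation}\label{Ang}
\supp\mu_i=\Delta_i=[\alpha_i,\beta_i],\qquad \alpha_i<\beta_i\le\alpha_{i+1},\qquad \mu_i'>0\ \text{ a.e. on }\Delta_i .
\end{equation}
The intervals may touch, and the singular parts are arbitrary. Write $V^\omega(z)=-\int\log|z-x|\,d\omega(x)$. For $\vt\in T$, let $\omega_1,\dots,\omega_d$ be the vector equilibrium measures \cite{GR}. They are the unique measures on $\Delta_1,\dots,\Delta_d$, of masses $t_1,\dots,t_d$, such that for some constants $\gamma_i$
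\begin{equation}\label{equil}
U_i:=2V^{\omega_i}+\sum_{k\ne i}V^{\omega_k}\ge\gamma_i\ \text{ on }\Delta_i,\qquad U_i=\gamma_i\ \text{ on }\supp\omega_i .
\end{equation}
Existence and uniqueness in our generality are also obtained in Section~\ref{ss:zeros}.

Call $i$ \emph{active} if $t_i>0$. Then $I_i:=\supp\omega_i$ is an interval. For inactive $i$ put $I_i=\{x_i\}$, where $x_i$ is the unique minimum point of $U_i$ on $\Delta_i$.

Build a Riemann surface $\mathfrak R_\vt$ from a sheet $0$, cut along all active $I_i$, and one sheet for each active $i$, cut along $I_i$ and glued crosswise to sheet $0$. It has genus zero. Superscripts will indicate sheets. Let $\chi$ be the conformal map of $\mathfrak R_\vt$ onto $\overline\C$ with $\chi^{(0)}(z)=z+O(1/z)$ at infinity. Put $q_i=\infty^{(i)}$ for active $i$, and let $q_i$ be the point of the closure of sheet $0$ over $x_i$ for inactive $i$. The projection $z$ has simple poles at $\infty^{(0)}$ and at the active $q_i$, and no others. So it can be written as
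\begin{equation}\label{AB}
z=\chi+\sum_{i=1}^d\frac{A_i}{\chi-B_i},\qquad B_i=\chi(q_i),
\end{equation}
where $A_i\neq0$ for active $i$, and we set $A_i=0$ for inactive $i$.

\begin{theorem}\label{thm:Ang}
Let $\mu_1,\dots,\mu_d$ satisfy \eqref{Ang}.

\textbf{1)} The system belongs to the multiple Nevai class, and for each $\vt\in T$ its limits are the numbers $A_j,B_j$ from \eqref{AB}. As $|\n|\to\infty$ and $\n/|\n|\to\vt$,
\begin{equation}\label{ratioAng}
\frac{P_{\n+\e_j}(z)}{P_\n(z)}\to\chi^{(0)}(z)-B_j\qquad\text{locally uniformly in }\ \C\setminus\bigcup_iI_i .
\end{equation}

\textbf{2)} The functions $A_j,B_j$ are semialgebraic on $\cC$. Outside an algebraic hypersurface they are real analytic and satisfy \eqref{P1}--\eqref{P3}.

\textbf{3)} Estimate \eqref{rate} fails, and so does condition (ii) of Theorem~\ref{thm:AK}.
\end{theorem}

\noindent\textbf{Remarks.} \textbf{1)} For disjoint intervals and $\vt\in\cC$, the limits are those found for analytic weights in \cite{ADY1}. The functions $\Upsilon_i$ used in \cite{ADY1,AK} are $A_i/(\chi-B_i)$.

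\noindent\textbf{2)} By part 3), Theorem~\ref{thm:AK} applies to none of these systems. Moreover, (ii) cannot hold on all compact subsets of the open simplex, contrary to the first remark after Theorem 3 in \cite{AK}.

\subsection{Interlacing and positivity}\label{ss:inter}
We recall some standard facts, with proofs. Orthogonality forces $P_\n$ to change sign at least $n_i$ times in $\Int\Delta_i$. Hence the system is perfect, and $P_\n=\prod_iP_{\n,i}$, where $P_{\n,i}$ is monic with $n_i$ zeros in $\Int\Delta_i$. The factor $P_{\n,i}$ is an orthogonal polynomial for the measure
\begin{equation}\label{W}
|W_{\n,i}|\,d\mu_i,\qquad W_{\n,i}=\prod_{k\ne i}P_{\n,k}.
\end{equation}

Any nontrivial real combination of $P_{\n+\e_j}$ and $P_\n$ has at least $|\n|$ sign changes and degree at most $|\n|+1$. So it has no multiple real zero. Therefore the Wronskian of the two polynomials has no real zero, and their zeros interlace. Consequently
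\begin{equation}\label{inter}
\frac{P_{\n+\e_j,k}(z)}{P_{\n,k}(z)}=(z-y)^{\delta_{jk}}\exp\Big(\pm\int_J\frac{du}{z-u}\Big),
\end{equation}
where the point $y$ and the set $J$ lie in the convex hull of the zeros of the two factors. In the upper half-plane $\C_+$, the argument of \eqref{inter} is bounded by $2\pi$.

For $n_i\ge1$, integrating \eqref{NNRR} against $x^{n_i-1}d\mu_i$ gives
\[
a_{\n,i}=\int P_{\n,i}^2W_{\n,i}\,d\mu_i\Big/\int P_{\n-\e_i,i}^2W_{\n-\e_i,i}\,d\mu_i>0 .
\]

\subsection{Isolated masses}
In \eqref{Ang}, the support cannot be replaced by the essential support.

\begin{proposition}
Let $d=2$ and $\beta_1<\alpha_2$. Take a system \eqref{Ang} and add to $\mu_1$ a positive mass at a point $x_0<\alpha_1$. The new system is not in the multiple Nevai class.
\end{proposition}
\begin{proof}
Section~\ref{ss:inter} applies, with $[x_0,\beta_1]$ in place of $\Delta_1$. The zero $y$ of $P_{(1,N),1}$ is the barycenter of $|P_{(1,N),2}|\,d\mu_1$. On $\Delta_1$ this weight is exponentially smaller than at $x_0$, so $y\to x_0$ as $N\to\infty$. The zeros of $P_{(2,N),1}$ satisfy $x_0<y'<y<y''$. Also $y''\ge\alpha_1$, since otherwise this polynomial would be positive on the support of $\mu_1$.

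By \eqref{inter}, along a subsequence both $P_{(1,N)}/P_{(0,N)}$ and $P_{(2,N)}/P_{(1,N)}$ converge near infinity to functions holomorphic in $\C\setminus\Delta_2$. The first limit vanishes at $x_0$, and the second does not. In the multiple Nevai class they would coincide, by \eqref{ratio}.
\end{proof}

\section{Orthogonal polynomials with varying weights}\label{s:var}

Throughout this section, $\mu$ is a finite measure whose support is a compact interval $\Delta$, and $\mu'>0$ a.e. on $\Delta$. The parameter $N$ tends to infinity along a sequence. We say that polynomials have \emph{distribution} $\eta$ if their zero counting measures, divided by $N$, converge weakly to $\eta$.

Let $W_N$ be monic polynomials with distribution $\eta$, whose zeros lie in a fixed bounded subset of $\R\setminus\Int\Delta$. Put $d\sigma_N=|W_N|\,d\mu$. Let $\nu=\nu_N$ be integers with $\nu/N\to\tau\ge0$, and assume that $\eta\ne0$ if $\tau=0$.

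\subsection{Zero distribution}
The field $V^\eta:\Delta\to(-\infty,+\infty]$ is continuous and convex, and it is finite in $\Int\Delta$. Let $\tau>0$. By \cite[Theorems I.1.3 and IV.1.10]{ST}, there is a measure $\omega$ of mass $\tau$ and finite energy, supported on an interval $I\subset\Delta$, such that
\[
U:=2V^\omega+V^\eta
\]
is at least a constant $\gamma$ quasi-everywhere on $\Delta$, and at most $\gamma$ on $I$.

The potential of a measure on $\R$ at a real point is the limit of its averages over shrinking one-sided intervals. So lower bounds valid a.e. on $\Delta$ are valid everywhere on $\Delta$. In particular $U=\gamma$ on $I$, and $V^\omega$ is continuous on $\C$ by the continuity principle. Since $U$ is strictly convex on each component of $\Delta\setminus I$,
\begin{equation}\label{U}
U=\gamma\ \text{ on }I,\qquad U>\gamma\ \text{ on }\Delta\setminus I .
\end{equation}
For $\tau=0$, put $\omega=0$ and let $I$ consist of the minimum point of the strictly convex function $U=V^\eta$. Then \eqref{U} holds with $\gamma=\min_\Delta U$.

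The next lemma is essentially due to Gonchar and Rakhmanov \cite{GR}. We give the proof in order to cover touching intervals and $\tau=0$.

\begin{lemma}\label{lm:zeros}
The monic orthogonal polynomials $Q_N$ of degree $\nu$ for $\sigma_N$ have distribution $\omega$, and the largest distance from their zeros to $I$ tends to zero. The probability measures $Q_N^2\,d\sigma_N/\int Q_N^2\,d\sigma_N$ give mass $o(1)$ to the complement of any neighborhood of $I$.
\end{lemma}
\begin{proof}
Let $T_N$ be monic polynomials with zeros in $\Delta$ and distribution $\tilde\omega$. Put $\tilde U=2V^{\tilde\omega}+V^\eta$. The principle of descent gives, for closed $K\subset\Delta$,
\begin{equation}\label{upper}
\limsup\frac1N\log\max_K T_N^2|W_N|\le-\min_K\tilde U .
\end{equation}
Also $N^{-1}\log(T_N^2|W_N|)\to-\tilde U$ in $L^1(\Delta)$, and hence in measure. Since $\mu'>0$ a.e., sets of Lebesgue measure bounded away from zero have $\mu$-measure bounded away from zero. Thus
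\begin{equation}\label{lower}
\liminf\frac1N\log\int T_N^2\,d\sigma_N\ge-\operatorname*{ess\,inf}_\Delta\tilde U .
\end{equation}

Let $\tilde\omega$ be the distribution of a subsequence of $Q_N$. Compare the norm of $Q_N$, which is minimal, with that of polynomials of degree $\nu$ and distribution $\omega$. By \eqref{upper} and \eqref{lower}, $\tilde U\ge\gamma$ a.e., and hence everywhere, on $\Delta$. If $\tau>0$, then $V^{\tilde\omega}\ge V^\omega$ on $\supp\omega$, and so on $\C$ by the principle of domination. The difference is harmonic off $\Delta$ and vanishes at infinity, so $\tilde\omega=\omega$. For $\tau=0$ this equality is trivial.

By \eqref{U}--\eqref{lower}, the concentration claim holds for every sequence $T_N$ with distribution $\omega$. Apply it to $Q_N$, and to $T_N=Q_N/(x-y_N)$, where $y_N$ is any zero of $Q_N$. Orthogonality gives $\int(x-y_N)T_N^2\,d\sigma_N=0$, so $\dist(y_N,I)\to0$.
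\end{proof}

\subsection{Weighted approximation}
Results of the following type go back to Totik \cite{To}. For our weights there is a short proof by interpolation, which needs no information on the density of $\omega$.

\begin{lemma}\label{lm:approx}
Let $\tau>0$, and let $f$ be a real continuous function with compact support in $\Int I$. For large $N$ there are real polynomials $G_N$ of degree less than $\nu$ such that $G_N|W_N|^{1/2}\to f$ uniformly on $\Delta$.
\end{lemma}
\begin{proof}
Choose an interval $K\supset\supp f$ and $r>0$ such that $K'=\{x:\dist(x,K)\le3r\}\subset\Int I$. The measures $\omega,\eta$ live on $\R$, so $U(x+iy)\le\gamma$ for $x\in K'$. For the same reason there is $c>0$ with $U(x\pm ir)\le\gamma-4c$ on $K'$. Put $\kappa=c/r^2$ and
\[
f_N(z)=\sqrt{\kappa N/\pi}\int f(u)\,e^{-\kappa N(z-u)^2}du .
\]
Then $f_N\to f$ uniformly on $\R$, and $|f_N(x+iy)|\le C\sqrt N\exp\big(\kappa N(y^2-\dist(x,K)^2)\big)$.

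Let $J$ be the union of two short open intervals in $\{2r<\dist(x,K)<3r\}$, one on each side of $K$. Let $\Gamma$ be the boundary of a rectangle whose horizontal sides lie on $y=\pm r$ and whose vertical sides cross $J$. On the horizontal sides $|f_N|\le C\sqrt Ne^{cN}$, and on the vertical sides $|f_N|\le C\sqrt Ne^{-3cN}$. Hence
\begin{equation}\label{onGamma}
|f_N|\,e^{NU/2}\le C\sqrt N\,e^{N(\gamma/2-c)}\qquad\text{on }\Gamma .
\end{equation}

Let $\omega'$ be the restriction of $\omega$ to $I\setminus J$. Since $V^\omega$ is continuous, Dini's theorem lets us take $J$ so short that $|V^{\omega'}-V^\omega|<c/4$ on $\Delta\cup(K'+i[-r,r])$. Choose monic polynomials $T_N$ with zeros in $I\setminus J$ and distribution $\omega'$. As $\omega(J)>0$, we have $\deg T_N<\nu$ for large $N$. Let $g_N=f_N\,(\pm W_N)^{-1/2}$ in the vertical strip over $\Int\Delta$, with the sign and the root chosen to make the second factor positive on $\Int\Delta$. Define
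\[
G_N(x)=\frac1{2\pi i}\oint_\Gamma\frac{T_N(\xi)-T_N(x)}{\xi-x}\,\frac{g_N(\xi)}{T_N(\xi)}\,d\xi .
\]
This is a real polynomial of degree less than $\nu$. It does not change when the vertical sides of $\Gamma$ move within $J$. So we can fix two such contours with different vertical sides, and use for each $x\in\Delta$ one whose distance from $x$ is bounded below. By Cauchy's formula,
\[
G_N(x)=\mathbf 1_{\{x\text{ inside }\Gamma\}}\,g_N(x)-\frac{T_N(x)}{2\pi i}\oint_\Gamma\frac{g_N(\xi)\,d\xi}{T_N(\xi)(\xi-x)} .
\]
The contour stays away from the zeros of $T_NW_N$. Therefore \eqref{onGamma} gives $|g_N/T_N|\le e^{N(\gamma/2-3c/4+o(1))}$ on $\Gamma$. By \eqref{upper}, $|T_N||W_N|^{1/2}\le e^{N(-\gamma/2+c/4+o(1))}$ on $\Delta$. So, after multiplication by $|W_N|^{1/2}$, the second term tends to zero uniformly. The first term becomes $\mathbf 1_{\{x\text{ inside }\Gamma\}}f_N(x)$, which tends to $f$ uniformly.
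\end{proof}

\subsection{Rakhmanov's theorem for varying weights}
Let $\tau>0$, and normalize by an affine map so that $I=[-2,2]$. Let $p_k$, $\sa_k$, $\mathsf b_k$ be as in \eqref{3term} for the measure $\sigma_N$. Put
\[
\zeta(z)=\frac{z-\sqrt{z^2-4}}2,\qquad E_N=p_\nu-\zeta\,p_{\nu-1},\qquad \rho(x)=\frac1\pi\sqrt{1-\frac{x^2}4},
\]
where $\zeta(\infty)=0$. Note that $\int_I\rho\,dx=1$. On $I$, the function $|E_N|^2$ equals
\[
D_N=p_\nu^2-xp_\nu p_{\nu-1}+p_{\nu-1}^2 .
\]
For a fixed measure, convergence of such Tur\'an-type expressions is due to M\'at\'e, Nevai and Totik \cite{MNT}. For reciprocal polynomial weights, Rakhmanov's theorem is due to L\'opez Lagomasino \cite{Lo}. As in those works, we compare $\sigma_N$ with a Bernstein--Szeg\H o approximation. Here, however, $I$ may be a proper part of $\Delta$.

\begin{theorem}\label{thm:var}
As $N\to\infty$, we have $|E_N|^2|W_N|\,\mu'\to\rho$ in $L^1(I)$, and $p_{\nu-1}/p_\nu\to\zeta$ locally uniformly in $\C_+$.
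\end{theorem}
\begin{proof}
Write $\sa=\sa_\nu$, which is bounded, and $u=\sa D_N|W_N|\mu'$, which is positive a.e. on $I$. Orthonormality gives $\int D_N\,d\sigma_N=2-\sa$. Also
\[
D_N\ge(1-|x|/2)(p_\nu^2+p_{\nu-1}^2).
\]
By Lemma~\ref{lm:zeros}, the integral of $D_N\,d\sigma_N$ over $\Delta\setminus I$ is therefore at least $-o(1)$. Hence
\begin{equation}\label{mass}
\int_Iu\,dx\le\sa(2-\sa)+o(1)=1-(1-\sa)^2+o(1).
\end{equation}

Keep the upper left $\nu\times\nu$ block of the Jacobi matrix of $\sigma_N$. Take $\sqrt\sa$ as the next off-diagonal entry, and continue with the free matrix, whose $m$-function is $-\zeta$. Let $\tilde\sigma_N$ be the resulting spectral measure, scaled to have the mass of $\sigma_N$. The two measures have the same moments up to order $2\nu-1$. By coefficient stripping \cite[Chapter 3]{Si}, the density of $\tilde\sigma_N$ on $I$ is
\[
\frac{|\operatorname{Im}\zeta|}{\pi\,\sa\,|p_\nu-\zeta p_{\nu-1}|^2}=\frac{\rho}{\sa D_N}.
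\]
Take $f$ and $G_N$ as in Lemma~\ref{lm:approx}, and put $v=G_N|W_N|^{1/2}\sqrt{\rho\mu'}$. Then
\begin{equation}\label{BS}
\int_I\frac{v^2}u\,dx=\int_I\frac{G_N^2\,\rho}{\sa D_N}\,dx\le\int G_N^2\,d\tilde\sigma_N=\int G_N^2\,d\sigma_N=\int f^2d\mu+o(1).
\end{equation}

Choose a Borel subset of $\Int I$ of full Lebesgue measure on which $0<\mu'<\infty$ and which carries no singular mass. Let $f_*=\sqrt{\rho/\mu'}$ on this set, and $f_*=0$ elsewhere. Then $\int f_*^2\,d\mu=1$ and $\int_Iv\,dx\to\int ff_*\,d\mu$. Expanding the square and using \eqref{mass} and \eqref{BS}, we obtain
\[
(1-\sa)^2+\int_I\frac{(u-v)^2}u\,dx\le\varepsilon^2+o(1),\qquad \varepsilon:=\|f-f_*\|_{L^2(\mu)} .
\]
The Cauchy--Schwarz inequality gives $\int_I|u-v|\,dx\le\varepsilon+o(1)$ and $\int_I|v-\rho|\,dx\le\varepsilon+o(1)$. We can choose $f$ so that $\varepsilon$ is arbitrarily small. So $\sa_\nu\to1$ and $u\to\rho$ in $L^1(I)$, which proves the first claim.

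The same argument gives $\sa_{\nu+k}\to1$ for each fixed $k\in\Z$. Along a subsequence all $\mathsf b_{\nu+k}$ converge as well, and the limits define a two-sided Jacobi matrix. The spectral measure of its $k$th basis vector is the weak limit of $p_{\nu+k}^2\,d\sigma_N$. By Lemma~\ref{lm:zeros}, its spectrum thus lies in $[-2,2]$. A theorem of Killip and Simon \cite{KS} states that a two-sided Jacobi matrix with off-diagonal entries $1$ and spectrum in $[-2,2]$ has zero diagonal. Hence $\mathsf b_{\nu+k}\to0$ for each $k$.

By \eqref{3term}, each Laurent coefficient of $p_{\nu-1}/p_\nu$ at infinity now tends to that of $\zeta$. These ratios form a normal family off $\Delta$, so the second claim follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:Ang}}\label{s:proof}

Fix $\vt\in T$ and a sequence of multi-indices with $N=|\n|\to\infty$ and $\n/N\to\vt$. It suffices to identify all subsequential limits, so we pass to subsequences freely. As in the work of Aptekarev, L\'opez Lagomasino and Rocha on Nikishin systems \cite{ALR}, we characterize the ratio limits by a boundary value problem.

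\subsection{Zeros}\label{ss:zeros}
We may assume that each $P_{\n,i}$ has a distribution $\omega_i$. Lemma~\ref{lm:zeros}, applied to the measures \eqref{W}, shows that the $\omega_i$ satisfy \eqref{equil} and that the zeros of $P_{\n,i}$ accumulate only in $I_i$.

The solution of \eqref{equil} is unique. Indeed, any solution has finite energy. For two solutions, \eqref{equil} gives
\[
\sum_i\int(U_i-\tilde U_i)\,d(\omega_i-\tilde\omega_i)\le0 .
\]
The left-hand side is the sum of the logarithmic energies of the signed measures $\omega_i-\tilde\omega_i$ and of their sum. All of these have total mass zero, so the energies are nonnegative and vanish only if $\omega_i=\tilde\omega_i$.

Fix $j$ and put $\m=\n+\e_j$. The sequence $\m$ has the same direction, and hence the same $\omega_i$ and $I_i$. By \eqref{inter} we may assume that, for each $k$,
\[
P_{\m,k}/P_{\n,k}\to f_k\qquad\text{locally uniformly in }\C\setminus I_k .
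\]
The function $f_k$ is holomorphic and zero-free there, is symmetric under conjugation, and has bounded argument in $\C_+$. Moreover $f_k(z)/z^{\delta_{jk}}\to1$ at infinity. For inactive $k$, \eqref{inter} gives $f_k=(z-x_k)^{\delta_{jk}}$.

\subsection{The boundary value problem}

\begin{lemma}\label{lm:BVP}
For each active $i$, the function $f_i$ has continuous nonzero boundary values on $\Int I_i$, and there is a real constant $c_i\ne0$ such that
\begin{equation}\label{BVP}
|f_i|^2\prod_{k\ne i}f_k=c_i\qquad\text{on }\Int I_i .
\end{equation}
\end{lemma}
\begin{proof}
Normalize so that $I_i=[-2,2]$. Let $p_\nu,E_N$ be the functions of Theorem~\ref{thm:var} for the measure $|W_{\n,i}|\,d\mu_i$, with $\nu=n_i$. Let $\tilde p_{\tilde\nu},\tilde E_N$ be those for $|W_{\m,i}|\,d\mu_i$, with $\tilde\nu=m_i$. For a real constant $\ell_N$, which comes from the leading coefficients,
\[
\frac{\tilde E_N^2\,W_{\m,i}}{E_N^2\,W_{\n,i}}=e^{\ell_N}
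\Big(\frac{\tilde E_N/\tilde p_{\tilde\nu}}{E_N/p_\nu}\Big)^2\Big(\frac{P_{\m,i}}{P_{\n,i}}\Big)^2\prod_{k\ne i}\frac{P_{\m,k}}{P_{\n,k}}=:e^{\ell_N+\Lambda_N}\qquad\text{in }\C_+ .
\]
Both $p_\nu/p_{\nu-1}$ and $-\zeta$ map $\C_+$ into itself. So $E_N/p_\nu$, the quotient of their sum by the first of them, has argument in $(-\pi,\pi)$. The same holds for $\tilde E_N/\tilde p_{\tilde\nu}$. Together with \eqref{inter}, this lets us choose the logarithms $\Lambda_N$ with uniformly bounded imaginary parts.

By Theorem~\ref{thm:var}, both $E_N/p_\nu$ and $\tilde E_N/\tilde p_{\tilde\nu}$ tend to $1-\zeta^2$ in $\C_+$. Hence
\[
\Lambda_N\to\Lambda=\log\Big(f_i^2\prod_{k\neq i}f_k\Big)\qquad\text{locally uniformly in }\C_+ .
\]
By the same theorem, $\ell_N+\re\Lambda_N\to0$ in measure on $I_i$.

Map $\C_+$ conformally onto the unit disc. The functions $\Lambda_N$ have bounded imaginary parts and converge at the center, so they are bounded in the Hardy space $H^2$. Their boundary values therefore converge weakly in $L^2$ to those of $\Lambda$. The $L^2$ bound and the convergence in measure force $\ell_N$ to be bounded, so we may assume $\ell_N\to\ell$. A sequence that is bounded in $L^2$ and converges in measure converges weakly to the same limit. Thus $\re\Lambda=-\ell$ a.e. on $I_i$.

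Since $\Lambda\in H^2$, it continues analytically across $\Int I_i$ by reflection. For $k\ne i$, the functions $f_k$ are holomorphic, real and nonzero on $\Int I_i$. The lemma follows.
\end{proof}

\subsection{Identification of the limits}
Define a function $\Phi$ on $\mathfrak R_\vt$ by
\[
\Phi^{(0)}=\prod_{k=1}^df_k,\qquad \Phi^{(i)}=c_i/f_i\quad(i\text{ active}).
\]
By \eqref{BVP} and conjugate symmetry, the boundary values match crosswise on the cuts. So $\Phi$ is meromorphic away from the ramification points.

Let $u$ be a local coordinate at a ramification point. A punctured neighborhood of the point splits into finitely many sectors, and $\arg\Phi$ is bounded on each of them. For a suitable integer $m$, the function $\log\Phi-m\log u$ is single-valued and has bounded imaginary part, so its singularity is removable. Hence $\Phi$ is meromorphic on all of $\mathfrak R_\vt$.

The product of all branches of $\Phi$ is a nonzero constant if $j$ is active, and a nonzero multiple of $z-x_j$ otherwise. Its order at a point $\lambda$ is the sum of the orders of $\Phi$ over $\lambda$. Over an endpoint $\lambda$ of a cut there is exactly one ramification point, even when two cuts touch. At the other points over $\lambda$, the function $\Phi$ is finite and nonzero. So $\Phi$ is finite and nonzero at every ramification point, except for a simple zero if that point is $q_j$.

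Altogether, $\Phi$ has a simple pole at $\infty^{(0)}$, a simple zero at $q_j$, and no other zeros or poles. Also $\Phi^{(0)}(z)/z\to1$. Therefore $\Phi=\chi-B_j$, which proves \eqref{ratioAng}.

By \eqref{NNRR},
\[
\frac{P_{\n+\e_j}(z)}{P_\n(z)}=z-b_{\n,j}-\frac1z\sum_ia_{\n,i}+O(z^{-2}).
\]
Hence $b_{\n,j}\to B_j$, and the nonnegative numbers $a_{\n,i}$ are bounded. Assume that $a_{\n,i}\to a_i\ge0$. Divide \eqref{NNRR} by $P_\n$, and apply \eqref{ratioAng} to the sequence $\n$ and to the sequences $\n-\e_i$ with $n_i\ge1$. Together with \eqref{AB}, this gives
\[
\sum_{i=1}^d\frac{a_i}{\chi-B_i}=z-\chi=\sum_{i=1}^d\frac{A_i}{\chi-B_i}.
\]
For active $i$, the number $B_i$ differs from all other $B_k$, because $q_i\neq q_k$. So $a_i=A_i$. The remaining $a_i$ are nonnegative with sum zero, so they vanish. Part 1) is proved.

\subsection{Regularity of the limits}
Let $R$ and $w$ be given by \eqref{Rw}. Let $Z$ be the semialgebraic set of all $(\vt,A,B)\in\cC\times\R^{2d}$ with nonzero $A_i$ and distinct $B_i$, such that every critical point $c$ of $R$ satisfies one of two conditions:
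\begin{itemize}
\item[(a)] $R(c)\in\{\alpha_1,\beta_1,\dots,\alpha_d,\beta_d\}$;
\item[(b)] $c$ is a simple critical point and $w(c)=0$.
\end{itemize}

\emph{The graph of the limits lies in $Z$.} By homogeneity we may take $|\vt|=1$. Lemma~\ref{lm:F} and Section~\ref{ss:zeros} give
\[
\frac{w}{R'}\big(\chi^{(0)}(z)\big)=\sum_k\int\frac{d\omega_k(u)}{z-u}.
\]
Suppose that (a) fails at $c$. Then $\lambda=R(c)$ is an endpoint of some $I_i$, say the right one, and it lies in $\Int\Delta_i$. So $c$ is simple. If $w(c)\ne0$, then $\int d\omega_i(u)/(x-u)\to+\infty$ as $x\downarrow\lambda$. Hence $U_i'(x)\to-\infty$, and $U_i<\gamma_i$ just to the right of $\lambda$. This contradicts \eqref{equil}, so (b) holds.

\emph{The fiber of $Z$ over each $\vt$ is finite.} Otherwise it contains a nonconstant analytic arc. On a subarc, the critical points move analytically with constant multiplicities, and each of them satisfies a fixed one of (a) and (b). Let a dot denote the derivative along the arc. At fixed $z$,
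\[
\dot\cF=-\frac{w\,\dot R}{R'}-\sum_j\frac{t_j\dot B_j}{\chi-B_j}.
\]
This is a rational function of $\chi$ that vanishes at infinity. It has no pole at $B_j$, since $\dot R/R'\to-\dot B_j$ there. At a critical point of type (a) the critical value is constant, so $\dot R/R'$ is regular. At one of type (b), the zero of $w$ cancels the zero of $R'$. Thus $\dot\cF\equiv0$. By Lemma~\ref{lm:finite}, only finitely many $(A,B)$ with distinct $B_i$ share the same $\cF$, which is a contradiction.

Cylindrical decomposition now splits $\cC$ into finitely many connected cells, over each of which $Z$ is a finite disjoint union of graphs of continuous semialgebraic maps. The map $(A,B)$ is continuous by Lemma~\ref{lm:unif}, so on each cell it coincides with one of these maps. It is therefore semialgebraic, and hence real analytic outside an algebraic hypersurface. Theorem~\ref{thm:main} completes the proof of part 2).

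Finally, continuous semialgebraic functions are absolutely continuous on segments. On $\cC$ the $B_j$ are distinct and the $A_j$ are nonzero. So Proposition~\ref{pr:rate} excludes \eqref{rate}, which is part 3). \qed

\end{document}
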